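\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Jumps of the integrated density of states]{Jumps of the integrated density of states on Delone sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite range operators on a strictly ergodic Delone dynamical system of finite type, Klassert, Lenz and Stollmann showed that the integrated density of states jumps exactly at those energies which have an eigenfunction of bounded support. We prove this by finite dimensional linear algebra, using neither uniform convergence of the eigenvalue counting functions nor a trace formula.
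\end{abstract}

\maketitle

\section{Introduction}

This note concerns the jumps of the integrated density of states (IDS) of tight binding models for quasicrystals. Such models can have eigenfunctions of bounded support, see \cite{KS,DEFM}, and these produce jumps. The main theorem of Klassert, Lenz and Stollmann \cite[Theorem 2]{KLS} says that every jump arises in this way. The difficulty is that the IDS is defined as a weak limit. An atom at $E$ might therefore come from finite volume eigenvalues which approach $E$ without being equal to it.

Two ways around this difficulty are known to us. The original proof invokes the uniform convergence of the counting functions, which rests on the Banach space valued ergodic theorem of \cite{LS2}; see \cite{E} for another approach to uniform convergence, by cutting graphs into pieces of bounded size. The second way, shorter and more general, is that of Lenz and Veseli\'c \cite{LV}; see also \cite{V,GP} and the recent \cite{Vep}. It passes to infinite volume. One builds a trace on equivariant operators from an invariant measure, shows that it is independent of the window in which it is computed, identifies the IDS with the trace of the spectral family, and estimates the trace of an eigenprojection. Both proofs end by comparing a dimension with the size of a boundary, an idea going back to Delyon and Souillard \cite{DS}.

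We need neither uniform convergence nor the trace, because we count the eigenvalues in a fixed \emph{open interval} around $E$, and for this weak convergence suffices. If $E$ has no eigenfunction of bounded support, then $A-E$ is injective on the functions supported in a cube of side $L$. Only finitely many matrices occur here, so they have a common lower bound $\delta>0$. By orthogonality, the same bound holds for all functions vanishing on the walls of a grid of mesh $L$. So the number of eigenvalues within $\delta$ of $E$ is at most the number of points in the walls, which is $O(1/L)$ per unit volume.

Imposing zeros on a grid in order to bound the dimension of a spectral subspace is a device of Bourgain and Klein \cite[Section 2]{BK}, whose argument is the closest to ours. They treat Schr\"odinger operators on $\mathbb Z^d$, where the equation can be solved inwards layer by layer, and combine this with an $\ell^\infty$ estimate. On a Delone set no such recursion is available. Our contribution is the observation that finite local complexity and Pythagoras' theorem replace both steps and yield the theorem of \cite{KLS}.

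\section{Notation and results}

The setting is that of \cite{KLS}. We write $B(x,s)$ for the closed Euclidean ball in $\RR^d$ and $|Q|$ for the volume of $Q$. A set $\omega\subset\RR^d$ is a \emph{Delone set} if it is uniformly discrete and relatively dense. Its \emph{pattern} of radius $s$ at $x\in\omega$ is
$$P_s(\omega,x)=(\omega-x)\cap B(0,s).$$
The closed subsets of $\RR^d$ form a compact metrizable space in the \emph{natural topology}. Here $\omega_j\to\omega$ means that each point of $\omega$ is a limit of points $x_j\in\omega_j$, and that all accumulation points of sequences $x_j\in\omega_j$ lie in $\omega$.

A \emph{Delone dynamical system of finite type} (DDSF) $(\Omega,T)$ is a closed set $\Omega$ of Delone sets, invariant under the translation action $T$, such that for each $s$ there are only finitely many patterns $P_s(\omega,x)$ with $x\in\omega\in\Omega$. In particular there is an $M$ such that no $\omega\in\Omega$ has more than $M$ points in a unit cube. The system is \emph{minimal} if all orbits are dense, \emph{uniquely ergodic} if it has exactly one invariant probability measure, and \emph{strictly ergodic} if it is both.

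\begin{definition}\label{def}
A \emph{random operator of finite range} on a DDSF is a family $A=(A_\omega)$ of bounded operators on the spaces $\ell^2(\omega)$ such that, for some $r>0$,
\begin{itemize}
\item $A_\omega(x,y)=0$ if $\|x-y\|\ge r$;
\item $A_\omega(x,y)=A_{\omega'}(x+t,y+t)$ if $\omega$ and $\omega'-t$ agree on $B(x,r)\cup B(y,r)$.
\end{itemize}
Both conditions persist when $r$ is increased, so we take $r$ to be an integer.
\end{definition}

Let $A$ be selfadjoint. For bounded $Q$ we regard $\ell^2(\omega\cap Q)$ as a subspace of $\ell^2(\omega)$, denote the compression of $A_\omega$ to it by $A_\omega|_Q$, and put
$$\rho^\omega_Q(I)=\frac1{|Q|}\,\#\{\text{eigenvalues of $A_\omega|_Q$ in $I$, with multiplicity}\}.$$
On a uniquely ergodic DDSF, the IDS $\rho^A$ is defined as the weak limit of $\rho^\omega_{Q_n}$ along a van Hove sequence $(Q_n)$. The limit exists for every $\omega$ and depends neither on $\omega$ nor on the sequence \cite{LS1}. (This is convergence of moments: up to a boundary term, each moment is a finite linear combination of normalized pattern counts.) We use this only for sequences of growing cubes.

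A \emph{locally supported eigenfunction} is an eigenfunction with bounded, hence finite, support.

\begin{theorem}[{\cite[Theorem 2]{KLS}}]\label{main}
Let $A$ be a selfadjoint random operator of finite range on a strictly ergodic DDSF $(\Omega,T)$. For $E\in\RR$ the following are equivalent.
\begin{itemize}
\item[(i)] The IDS is discontinuous at $E$, that is, $\rho^A(\{E\})>0$.
\item[(ii)] Some $A_\omega$ has a locally supported eigenfunction with eigenvalue $E$.
\item[(iii)] Every $A_\omega$ has a locally supported eigenfunction with eigenvalue $E$.
\end{itemize}
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(1)] The substantial implication is (i)$\Rightarrow$(iii). Our proof of it looks at a single set $\omega$. It does not use minimality, and unique ergodicity serves only to define $\rho^A$.
\item[(2)] No aperiodicity is assumed.
\item[(3)] We make essential use of the finite type hypothesis of the theorem. The trace method of \cite{LV} also applies to models without it.
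\end{itemize}
\end{remarks}

\section{Preliminaries}

We begin with two standard facts, whose proofs we include for completeness. The first is a case of the portmanteau theorem.

\begin{prop}\label{weak}
If finite measures $\mu_n$ on $\RR$ converge weakly to $\mu$, then for all $E\in\RR$ and $\delta>0$
$$\limsup_{n}\mu_n(\{E\})\le\mu(\{E\})\le\liminf_n\mu_n\big((E-\delta,E+\delta)\big).$$
\end{prop}

\begin{proof}
The continuous function $\varphi_\delta(t)=\max\{0,1-|t-E|/\delta\}$ lies between the indicator functions of $\{E\}$ and $(E-\delta,E+\delta)$. Integrate and let $n\to\infty$. For the first inequality, then let $\delta\to0$.
\end{proof}

The second says that minimal systems are repetitive; see \cite{LP}. It is needed only for the easy direction.

\begin{prop}\label{rep}
Let $P=P_s(\omega_0,x_0)$ be a pattern of a minimal DDSF. If $L$ is large enough, then for every $\omega\in\Omega$ each cube of side $L$ contains a ball $B(x,s)$ with $x\in\omega$ and $P_s(\omega,x)=P$.
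\end{prop}

\begin{proof}
Let $O_k$ consist of those $\omega\in\Omega$ which have the pattern $P$ at a point $x$ with $\|x\|<k$. This set is open. Indeed, if $\omega_j\to\omega$ and $\omega_j\ni x_j\to x$, then each of the finitely many values of $P_{s+1}(\omega_j,x_j)$ that occurs infinitely often agrees with $\omega-x$ on $B(0,s)$; so $\omega_j\in O_k$ for large $j$. The union of the $O_k$ is open, invariant and nonempty, hence equals $\Omega$ by minimality. By compactness $O_k=\Omega$ for some $k$, and by invariance of $\Omega$ any $L\ge2(k+s)$ will do.
\end{proof}

Next we record what Definition \ref{def} says about functions supported in a ball $B(x,s)$. Applying $A_\omega$ to such a function involves only matrix elements between points of $B(x,s+r)$, and these are determined by $P_{s+2r}(\omega,x)$. Thus:
\begin{equation}\label{local}
\parbox{0.85\textwidth}{Up to translation, the map $A_\omega-E:\ell^2(\omega\cap B(x,s))\to\ell^2(\omega)$ depends only on the pattern $P_{s+2r}(\omega,x)$.}
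\end{equation}
The target space here is all of $\ell^2(\omega)$. So the kernel of this map consists of solutions of $A_\omega f=Ef$ on the whole of $\omega$.

\begin{lemma}\label{gap}
Suppose that $A_\omega$ has no locally supported eigenfunction with eigenvalue $E$. Then for each $s>0$ there is a $\delta>0$ such that
$$\|(A_\omega-E)f\|\ge\delta\|f\|$$
for all $f\in\ell^2(\omega)$ whose support has diameter at most $s$.
\end{lemma}

\begin{proof}
Such an $f$ is supported in $B(x,s)$ for some $x\in\omega$. Each map in \eqref{local} is injective on a finite dimensional space, so it has a positive lower bound. Up to translation there are only finitely many of these maps.
\end{proof}

\section{Proofs}

For integers $L,n\ge1$ we divide the cube $Q_n=[0,nL)^d$ into the $n^d$ \emph{cells}
$$C_j=Lj+[0,L)^d,\qquad j\in\{0,\dots,n-1\}^d.$$
For each fixed $L$ and $\omega$, the measures $\rho^\omega_{Q_n}$ converge weakly to $\rho^A$.

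\begin{proof}[Proof of Theorem \ref{main}]
\emph{(ii) implies (i) and (iii).} Let $u$ be an eigenfunction of $A_{\omega_0}$ with eigenvalue $E$, supported in $B(x_0,s)$ with $x_0\in\omega_0$. Choose $L$ for the pattern $P_{s+2r}(\omega_0,x_0)$ as in Proposition \ref{rep}. By \eqref{local}, for every $\omega$ each cell supports a translate of $u$ which is an eigenfunction of $A_\omega$ with eigenvalue $E$. This gives (iii). These $n^d$ functions have disjoint supports and are also eigenfunctions of $A_\omega|_{Q_n}$. Hence $\rho^\omega_{Q_n}(\{E\})\ge L^{-d}$, and Proposition \ref{weak} gives $\rho^A(\{E\})\ge L^{-d}$.

\medskip

\emph{(i) implies (iii).} Suppose that some $A_\omega$ has no locally supported eigenfunction with eigenvalue $E$. Fix an integer $L>2r$, and take $\delta$ from Lemma \ref{gap} with $s=\sqrt d\,L$. Note that $\delta$ does not depend on $n$. Define the \emph{cores} and the \emph{walls} by
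$$K_j=Lj+[r,L-r)^d\subset C_j,\qquad W_n=Q_n\setminus\bigcup_jK_j .$$
The walls consist of $n^d(L^d-(L-2r)^d)\le 2dr|Q_n|/L$ unit cubes.

Let $f\in\ell^2(\omega\cap Q_n)$ vanish on $W_n$, and write $f=\sum_jf_j$ with $f_j$ supported in $K_j$. As $A$ has range $r$, the function $(A_\omega-E)f_j$ is supported in $C_j$. The cells are disjoint and contained in $Q_n$, so
\begin{equation}\label{pyth}
\|(A_\omega|_{Q_n}-E)f\|^2=\sum_j\|(A_\omega-E)f_j\|^2\ge\delta^2\sum_j\|f_j\|^2=\delta^2\|f\|^2 .
\end{equation}

Let $U_n$ be the span of the eigenvectors of $A_\omega|_{Q_n}$ with eigenvalues in the interval $(E-\delta,E+\delta)$. Every nonzero $f\in U_n$ satisfies $\|(A_\omega|_{Q_n}-E)f\|<\delta\|f\|$, so by \eqref{pyth} it cannot vanish on $W_n$. In other words, restriction to $\omega\cap W_n$ is injective on $U_n$. Therefore, for all $n$,
$$\rho^\omega_{Q_n}\big((E-\delta,E+\delta)\big)=\frac{\dim U_n}{|Q_n|}\le\frac{\#(\omega\cap W_n)}{|Q_n|}\le\frac{2drM}{L}.$$
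Proposition \ref{weak} gives $\rho^A(\{E\})\le 2drM/L$. Since $L$ can be taken arbitrarily large, $\rho^A(\{E\})=0$.

\medskip

Finally, (iii) trivially implies (ii).
\end{proof}

\begin{remark}
The same count determines the height of the jump (compare \cite{LV}). Let $E$ and $\omega$ be arbitrary, fix $L>2r$, and let $N_n$ be the span of those eigenfunctions of $A_\omega$ with eigenvalue $E$ that are supported in a single core of $Q_n$. By \eqref{local}, the maps $A_\omega-E:\ell^2(\omega\cap K_j)\to\ell^2(\omega)$, $j\in\mathbb Z^d$, have only finitely many singular values altogether. Let $\delta>0$ be a lower bound for the nonzero ones. Then \eqref{pyth} holds for all $f$ that vanish on $W_n$ and are orthogonal to $N_n$. Hence
$$\dim N_n\le\dim\ker(A_\omega|_{Q_n}-E)\le\dim U_n\le\dim N_n+\#(\omega\cap W_n),$$
and Proposition \ref{weak} yields
$$\limsup_n\frac{\dim N_n}{|Q_n|}\le\rho^A(\{E\})\le\liminf_n\frac{\dim N_n}{|Q_n|}+\frac{2drM}{L}.$$
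\end{remark}

\begin{thebibliography}{DEFM}

\bibitem[BK]{BK} J. Bourgain and A. Klein, \emph{Bounds on the density of states for Schr\"odinger operators}, Invent. Math. \textbf{194} (2013), 41--72; arXiv:1112.1716.

\bibitem[DEFM]{DEFM} D. Damanik, M. Embree, J. Fillman and M. Mei, \emph{Discontinuities of the integrated density of states for Laplacians associated with Penrose and Ammann--Beenker tilings}, arXiv:2209.01443.

\bibitem[DS]{DS} F. Delyon and B. Souillard, \emph{Remark on the continuity of the density of states of ergodic finite difference operators}, Comm. Math. Phys. \textbf{94} (1984), 289--291.

\bibitem[E]{E} G. Elek, \emph{$L^2$-spectral invariants and convergent sequences of finite graphs}, arXiv:0709.1261.

\bibitem[GP]{GP} R. Grigorchuk and C. Pittet, \emph{Laplace and Schr\"odinger operators without eigenvalues on homogeneous amenable graphs}, arXiv:2102.13542.

\bibitem[KLS]{KLS} S. Klassert, D. Lenz and P. Stollmann, \emph{Discontinuities of the integrated density of states for random operators on Delone sets}, Comm. Math. Phys. \textbf{241} (2003), 235--243; arXiv:math-ph/0208027.

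\bibitem[KS]{KS} M. Kohmoto and B. Sutherland, \emph{Electronic states on a Penrose lattice}, Phys. Rev. Lett. \textbf{56} (1986), 2740--2743.

\bibitem[LP]{LP} J. C. Lagarias and P. A. B. Pleasants, \emph{Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 831--867; arXiv:math/9909033.

\bibitem[LS1]{LS1} D. Lenz and P. Stollmann, \emph{Algebras of random operators associated to Delone dynamical systems}, Math. Phys. Anal. Geom. \textbf{6} (2003), 269--290; arXiv:math-ph/0210031.

\bibitem[LS2]{LS2} D. Lenz and P. Stollmann, \emph{An ergodic theorem for Delone dynamical systems and existence of the integrated density of states}, J. Anal. Math. \textbf{97} (2005), 1--24; arXiv:math-ph/0310017.

\bibitem[LV]{LV} D. Lenz and I. Veseli\'c, \emph{Hamiltonians on discrete structures: jumps of the integrated density of states and uniform convergence}, Math. Z. \textbf{263} (2009), 813--835; arXiv:0709.2836.

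\bibitem[Vep]{Vep} G. Veprev, \emph{Localization of eigenfunctions in amenable unimodular random networks}, arXiv:2606.17187.

\bibitem[V]{V} I. Veseli\'c, \emph{Spectral analysis of percolation Hamiltonians}, Math. Ann. \textbf{331} (2005), 841--865; arXiv:math-ph/0405006.

\end{thebibliography}

\end{document}
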